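\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\s}[1]{\mathsf{#1}}
\tikzset{lat/.style={x={(0.8cm,0cm)},y={(0.4cm,0.693cm)}},
  dimer/.style={line width=2pt},
  site/.style={circle,fill=white,inner sep=1pt,font=\small}}
\newcommand{\mesh}[2]{\begin{scope}\clip (#1) rectangle (#2);
  \foreach \i in {-10,...,10}{\draw[gray!40] (\i,-10)--(\i,10)
  (-10,\i)--(10,\i) (\i+10,-10)--(\i-10,10);}\end{scope}}

\title{Flip connectivity for dimer coverings\\ of the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

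\begin{document}
\maketitle

\begin{abstract}
We study dimer coverings of the triangular lattice under the flip, the move that
rotates two parallel dimers in a lozenge. On $m\times n$ tori with $m,n\ge 20$, we
prove that flips connect each of the four topological sectors once the staggered
coverings, of which there are at most twelve, are removed. This has been expected
since the work of Moessner and Sondhi on the quantum dimer model. We also answer a
question of Hartarsky, Lichev and Toninelli: flips connect the coverings of every
parallelogram except those of sizes $3\times4$, $4\times3$ and $4\times4$.
\end{abstract}

\section{Introduction}

Dimer coverings of planar bipartite lattices are well understood. Kasteleyn
\cite{Kas} showed how to count them. Thurston's height functions \cite{Thu} show
that any two domino tilings of a simply connected region are joined by
\emph{flips}, that is, by rotations of two adjacent parallel dominoes. The flip
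connected components of other regions were described in \cite{STCR}.

The triangular lattice is not bipartite and has no height function, and much less
is known about its flips. Kenyon and R\'emila \cite{KR} proved that the coverings
of a simply connected region are connected if two longer moves are also allowed.
These are the \emph{triangle move}, which involves three dimers, and the
\emph{butterfly move}, which involves four (Figure \ref{fig:moves}). R{\o}ising and
Zhang \cite{RZ} extended this approach to the other Archimedean lattices.
Hartarsky, Lichev and Toninelli \cite{HLT} showed that in an $m\times n$
parallelogram the moves of two and three dimers are enough. They observed that
flips alone fail for the $4\times3$ parallelogram, and left open whether flips
suffice when $mn$ is large.

The same question on a torus is older. The quantum dimer model of Rokhsar and
Kivelson \cite{RK} has the flip as its only move, and its version on the triangular
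lattice, introduced by Moessner and Sondhi \cite{MoS}, is a standard example of a
topological phase. Flips preserve two parities, which divide the coverings of a
torus into four \emph{sectors}, and there are twelve \emph{staggered} coverings
which admit no flip. The expectation, going back to \cite{MoS}, is that these are
the only obstructions. As far as we know, it has not been proved. The recent
spectral gap estimates of Xu \cite{Xu}, for instance, rely on connectivity under
all three moves.

In this paper we settle both questions. We prove that on an $m\times n$ torus with
$m,n\ge20$, twisted or not, any two coverings that lie in the same sector and are
not staggered are joined by flips. We also prove that the $m\times n$ parallelogram
is flip connected except when $(m,n)$ is $(3,4)$, $(4,3)$ or $(4,4)$. The reason is
that the longer moves can be built out of flips. Away from the boundary, a triangle
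move can always be replaced by a bounded number of flips. A butterfly move can be
replaced by flips unless the \emph{entire} covering is staggered, either before or
after the move.

The method has parallels in the work of Milet and Saldanha \cite{MS} on domino tilings of
three-dimensional regions with two floors. They superpose the floors to get a
system of disjoint cycles, and shrink the cycles by local moves. To find a move,
they follow a rigid pattern until it first breaks. They also show that some
obstructions to flips only reflect a lack of space: these disappear when a piece
can be parked in the neighbouring floors and later brought back. We use the first
idea in Section \ref{sec:three}, and the other two have analogues in our argument.
Here the extra space consists of the rows next to a triangle or butterfly,
and the rigid pattern is the staggered covering.

Section \ref{sec:defs} fixes the notation. Section \ref{sec:three} gives a short
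proof of the theorem of Kenyon and R\'emila in the form that we need. Section
\ref{sec:row} describes what flips can do along a row, and Section
\ref{sec:triangle} uses this to eliminate the triangle move. Parallelograms are
treated in Section \ref{sec:par}, and the exceptional ones in Section
\ref{sec:examples}. Section \ref{sec:butterfly} deals with the butterfly move, and
Section \ref{sec:torus} with tori. The main theorems are collected in Section
\ref{sec:conclusion}.

\section{Definitions and Notation}
\label{sec:defs}

A \emph{site} is a point of $\ZZ^2$. Two sites are \emph{adjacent} if they differ
by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. We draw $(x,y)$ at
$(x+y/2,\,y\sqrt3/2)$, so that the faces are equilateral triangles. A
\emph{symmetry} is an automorphism of this graph. \emph{Row} $y$ consists of the
sites with second coordinate $y$.

A \emph{convex region} is a set of sites defined by inequalities
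\[
a_1\le x\le b_1,\qquad a_2\le y\le b_2,\qquad a_3\le x+y\le b_3,
\]
where the bounds may be infinite. This class is invariant under symmetries. It
contains the whole plane and the \emph{parallelogram}
$P(m,n)=\{0,\dots,m-1\}\times\{0,\dots,n-1\}$. A \emph{wide torus} is a quotient
$\ZZ^2/\Lambda$, where $\Lambda$ has rank two and its nonzero vectors have length at
least $20$ in the graph metric. We write $T(m,n,c)$ for the quotient by the subgroup
generated by $(m,0)$ and $(c,n)$. It is wide if $m,n\ge20$.

A \emph{covering} is a perfect matching, and its edges are \emph{dimers}. A site is
\emph{matched upwards} or \emph{downwards} if its partner lies in the row above or
below. A cycle is \emph{alternating} if every second edge is a dimer. The symbol
\[
(v_1v_2\dots v_{2k})
\]
denotes the \emph{switch} that replaces the dimers $v_1v_2,\,v_3v_4,\dots$ by
$v_2v_3,\dots,v_{2k}v_1$. A \emph{flip} is the switch of a cycle of length four.
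\emph{Triangle moves} and \emph{butterfly moves} are the switches of the other two
cycles in Figure \ref{fig:moves}, in any position. From now on a \emph{triangle}
has side two; the small triangles are called faces.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\draw (0,0)--(1,0)--(1,1)--(0,1)--cycle; \draw[gray!50] (1,0)--(0,1);
\draw[dimer] (0,0)--(1,0) (0,1)--(1,1);
\end{tikzpicture}\qquad\qquad
\begin{tikzpicture}[lat]
\draw (0,0)--(2,0)--(0,2)--cycle; \draw[gray!50] (1,0)--(1,1)--(0,1)--cycle;
\draw[dimer] (0,0)--(1,0) (2,0)--(1,1) (0,2)--(0,1);
\end{tikzpicture}\qquad\qquad
\begin{tikzpicture}[lat]
\draw (-1,1)--(1,1)--(1,0)--(2,-1)--(0,-1)--(0,0)--cycle;
\draw[gray!50] (0,1)--(1,0)--(1,-1)--(0,0)--cycle (0,0)--(1,0);
\draw[dimer] (-1,1)--(0,1) (1,1)--(1,0) (2,-1)--(1,-1) (0,-1)--(0,0);
\end{tikzpicture}
\caption{An alternating lozenge, triangle and butterfly. Dimers are thick.}
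\label{fig:moves}
\end{figure}

A switch is \emph{realizable} in a covering if the coverings before and after it
are joined by flips; otherwise it is \emph{blocked}. Flips that avoid the sites of
the cycle can be performed on both coverings, so \emph{they do not affect
realizability}. We shall use this constantly.

The \emph{superposition} of two coverings is their symmetric difference, a union of
disjoint alternating cycles when it is finite. Two coverings of a torus lie in the
same \emph{sector} if their superposition is zero in homology modulo $2$.
Equivalently, each closed curve that avoids the sites and is transversal to the
edges crosses the dimers of the two coverings the same number of times modulo $2$.
Flips preserve sectors.

Let $\Sigma$ be the covering of the plane with the dimers
\[
(x,y)(x+1,y)\ \text{ for } x-y\equiv2, \qquad
(x,y)(x,y+1)\ \text{ for } x-y\equiv1 \pmod 4 .
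\]
Adjacent sites have different values of $x-y$ modulo $4$, so their partners lie in
different directions. Hence $\Sigma$ admits no flip. It is preserved by the
translations with $x-y\equiv0\pmod 4$ and by the symmetries
\[
\varphi(x,y)=(y,\,x+1),\qquad \psi(x,y)=(1-x,\,-y).
\]
Its images under symmetries are the \emph{staggered} coverings. There are twelve:
four translates for each choice of the unused direction. They are all
$4\ZZ^2$-periodic. A covering of a torus is staggered if its lift is.

The local arguments in Sections \ref{sec:triangle} and \ref{sec:butterfly} only
examine sites within distance $5$ of a triangle or butterfly. Such sites are
distinct in a wide torus, so these arguments apply there without change.

\section{Connectivity by flips, triangles and butterflies}
\label{sec:three}

The following is essentially the theorem of Kenyon and R\'emila \cite{KR}. We
include a proof, by induction on area, that also covers tori.

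\begin{prop}
\label{prop:three}
In the plane or in a wide torus, the switch of an alternating cycle that bounds a
disc is a composition of flips, triangle moves and butterfly moves.
\end{prop}

\begin{proof}
Let $\gamma$ bound the disc $D$, and argue by induction on the area of $D$. Colour
the sites of $\gamma$ alternately black and white. The interior sites of $D$ are
matched among themselves.

A \emph{shortcut} is an alternating path in $D$ that joins two sites of $\gamma$ of
opposite colours, does not otherwise meet $\gamma$, and begins and ends with edges
that are not dimers. It may be a single chord. A shortcut splits $\gamma$ into two
cycles of smaller area. One of them is alternating, the other becomes alternating
when the first is switched, and the two switches together give that of $\gamma$. We
may thus assume that there is no shortcut.

Let $uv$ be an edge of $\gamma$, and let $uvw$ be the face of $D$ containing it.
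\emph{We claim that $w$ lies on $\gamma$.} Suppose not. Let $G$ be the graph on the
interior sites. Form $G'$ from $G-w$ by adding a vertex $*$, joined to every site of
$G-w$ that has a neighbour on $\gamma$. Then $G'$ has even order. If it has no
perfect matching, Tutte's theorem \cite{Tut} gives a set $S$ such that $G'-S$ has at
least $|S|+2$ components of odd order. We cannot have $*\in S$: deleting $w$ and
$S\setminus\{*\}$ from $G$ leaves at most $|S|$ odd components, since $G$ has a
perfect matching. Hence at least $|S|+1$ components avoid $*$, and all lattice edges
leaving them end in $S\cup\{w\}$. At least six edges leave any finite nonempty set
of sites, one in each direction. But $S\cup\{w\}$ receives at most $6|S|+4$ of these
edges, because $w$ is adjacent to $u$ and $v$. This is a contradiction.

So $G'$ has a perfect matching. Superposing it with the given dimers, we obtain an
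alternating path of interior sites that starts at $w$, begins and ends with dimers,
and ends next to a site of $\gamma$. That site has the colour opposite to $u$ or to
$v$, so the path extends to a shortcut. This proves the claim.

One of $u,v$, say $u$, has the colour opposite to $w$. Since $uw$ is not a shortcut,
it is an edge of $\gamma$. Thus every edge of $\gamma$ lies in an \emph{ear}, a face
of $D$ with two edges on $\gamma$. If $\gamma$ has length four, its switch is a flip.
Otherwise, removing the ears leaves a polygon $D'$. At each site of its boundary,
$D$ has angle at most $300^\circ$ and contains two ears, so $D'$ has angle at most
$180^\circ$.

Suppose that $D'$ has angle $180^\circ$ at $v$. Let $s,t,v,t',s'$ be consecutive on
$\gamma$, so that $t$ and $t'$ are tips of ears and are adjacent. The two states of
$\gamma$ contain $st,vt'$ and $tv,t's'$, respectively. Flip each of these pairs.
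Both resulting coverings contain $tt'$. They differ by the cycle obtained from
$\gamma$ by skipping $t$ and $t'$, which has smaller area.

In the remaining case, the sides of $D'$ are distinct unit vectors with sum zero. So
$D'$ is a face, a lozenge or a regular hexagon. The hexagon has just one interior
site, which is impossible. In the other two cases $\gamma$ is a triangle or a
butterfly.
\end{proof}

\section{The effect of flips on a row}
\label{sec:row}

In this section we work in a convex region and use the labels
\begin{gather*}
\s o=(0,0),\quad \s p=(1,0),\quad \s q=(2,0),\quad \s r=(3,0),\\
\s t=(-1,1),\quad \s u=(0,1),\quad \s v=(1,1),\quad \s w=(2,1)
\end{gather*}
of Figure \ref{fig:row}. A site is \emph{free} if it belongs to the region and is
not matched downwards. An \emph{upper flip} is a flip whose four sites have
$y\ge0$. Upper flips do not change which sites of row $0$ are free. The
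\emph{mirror} is the reflection that exchanges $\s o$ with $\s r$ and $\s p$ with
$\s q$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\mesh{-0.9cm,-0.4cm}{2.9cm,1.1cm}
\foreach \a/\b/\l in {0/0/o,1/0/p,2/0/q,3/0/r,-1/1/t,0/1/u,1/1/v,2/1/w}
  \node[site] at (\a,\b) {$\s{\l}$};
\end{tikzpicture}
\caption{Labels along a row.}
\label{fig:row}
\end{figure}

\begin{lemma}
\label{lem:pair}
At most five upper flips produce the dimer $\s{pq}$ in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $\s p$ and $\s q$ are both matched upwards;
\item $\s{op}$ and $\s{qw}$ are dimers.
\end{enumerate}
The only sites of row $0$ involved are $\s p,\s q$ in (a), and $\s o,\s p,\s q$ in
(b).
\end{lemma}

\begin{proof}
(a) If the two dimers are parallel, flip them. Otherwise they are $\s{pu}$ and
$\s{qw}$. Then $\s v$ belongs to the region, by convexity, and must be matched
upwards. Its dimer is parallel to $\s{pu}$ or to $\s{qw}$. Flipping that pair
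matches $\s v$ to $\s p$ or to $\s q$, and the dimers at $\s p$ and $\s q$ become
parallel.

(b) By convexity, $\s u$ and $\s v$ belong to the region. If $\s u$ is matched
within its row, flip its dimer with $\s{op}$. Then $\s p$ is matched upwards, and
(a) applies. Otherwise $\s u$ and $\s v$ are both matched upwards. Applying (a) to
them in row $1$ produces $\s{uv}$, and we are in the previous case.
\end{proof}

\begin{lemma}
\label{lem:side}
If $\s p$ and $\s q$ are free, then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item a bounded number of upper flips produce $\s{pq}$;
\item a bounded number of upper flips produce both $\s{op}$ and $\s{qr}$;
\item $\s{op}$ and $\s{qv}$ are dimers, $\s u$ is matched upwards, and $\s r$ is not
free;
\item $\s{qr}$ and $\s{pv}$ are dimers, $\s w$ is matched upwards, and $\s o$ is not
free.
\end{enumerate}
\end{lemma}

Notice that (iii) and (iv) describe the original covering.

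\begin{proof}
Assume that (i) and (ii) fail. By Lemma \ref{lem:pair}(a), one of $\s{op},\s{qr}$ is
a dimer; up to the mirror, it is $\s{op}$. Then $\s q$ is matched upwards, and by
Lemma \ref{lem:pair}(b) its partner is $\s v$. So $\s u$ belongs to the region. If
$\s u$ were matched within its row, a flip with $\s{op}$ followed by Lemma
\ref{lem:pair}(a) would give (i). Thus $\s u$ is matched upwards.

Suppose that $\s r$ is free. If it is matched upwards, Lemma \ref{lem:pair}(a)
produces $\s{qr}$. If it is matched to $(4,0)$, the reflected form of Lemma
\ref{lem:pair}(b) produces $\s{qr}$, because $\s{qv}$ leans away from $\s r$. In
both cases $\s{op}$ is untouched and we get (ii). Hence $\s r$ is not free.
\end{proof}

Next to a wall we can say more.

\begin{lemma}
\label{lem:wall}
Suppose that the region lies in $x+y\ge0$ and contains $\s t$. If $\s{op}$ is a
dimer, $\s{uv}$ is not a dimer and $\s q$ is free, then a bounded number of upper
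flips produce $\s{pq}$.
\end{lemma}

\begin{proof}
The site $\s u$ is matched to $\s t$ or upwards. In the second case $\s t$ is also
matched upwards, because $(-2,1)$ and $(-1,0)$ are missing, and Lemma
\ref{lem:pair}(a) produces $\s{tu}$. Now perform $(\s{oput})$, which matches $\s p$
to $\s u$. If $\s q$ is matched upwards, use Lemma \ref{lem:pair}(a). If $\s{qr}$ is
a dimer, use the mirror image of Lemma \ref{lem:pair}(b).
\end{proof}

\section{The triangle move in more space}
\label{sec:triangle}

Let $\Delta$ be the triangle with sites
\[
\s1=(0,0),\quad \s2=(1,0),\quad \s3=(2,0),\quad \s4=(1,1),\quad \s5=(0,2),\quad
\s6=(0,1).
\]
Its two states are $\{\s{12},\s{34},\s{56}\}$ and $\{\s{23},\s{45},\s{61}\}$. The
twelve neighbouring sites form three \emph{sides} (Figure \ref{fig:triangle}):
\[
\begin{array}{lllll}
\text{bottom:} & \s a=(0,-1), & \s b=(1,-1), & \s c=(2,-1), & \s d=(3,-1);\\
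\text{right:}  & \s e=(3,0),  & \s f=(2,1),  & \s g=(1,2),  & \s h=(0,3);\\
\text{left:}   & \s i=(-1,3), & \s j=(-1,2), & \s k=(-1,1), & \s z=(-1,0).
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[lat]
\mesh{-1.2cm,-1.1cm}{2.8cm,2.5cm}
\draw[thick] (0,0)--(2,0)--(0,2)--cycle;
\foreach \a/\b/\l in {0/0/1,1/0/2,2/0/3,1/1/4,0/2/5,0/1/6,0/-1/a,1/-1/b,2/-1/c,
 3/-1/d,3/0/e,2/1/f,1/2/g,0/3/h,-1/3/i,-1/2/j,-1/1/k,-1/0/z}
  \node[site] at (\a,\b) {$\s{\l}$};
\end{tikzpicture}\qquad\qquad
\begin{tikzpicture}[lat]
\foreach \a in {0,...,4} \draw[gray!50] (\a,0)--(\a,3);
\foreach \b in {0,...,3} \draw[gray!50] (0,\b)--(4,\b);
\foreach \a in {1,...,4} \foreach \b in {0,1,2} \draw[gray!50] (\a,\b)--(\a-1,\b+1);
\draw[thick] (0,0)--(2,0)--(0,2)--cycle;
\foreach \a/\b/\l in {0/0/1,1/0/2,2/0/3,1/1/4,0/2/5,0/1/6,3/0/e,2/1/f,1/2/g,0/3/h,
 3/1/A,2/2/B,1/3/C,2/3/D,3/2/E,3/3/F,4/0/G,4/1/H,4/2/I,4/3/J}
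  \node[site] at (\a,\b) {$\s{\l}$};
\end{tikzpicture}
\caption{A triangle with its three sides, and a triangle in the corner of a
parallelogram with four rows.}
\label{fig:triangle}
\end{figure}

\begin{prop}
\label{prop:triangle}
In a wide torus, or in a convex region containing
$\s b,\s c,\s f,\s g,\s j,\s k$, the triangle move on $\Delta$ is realizable by a
bounded number of flips.
\end{prop}

A single well-placed dimer gives enough space. The move borrows it and then puts it
back.

\begin{lemma}
\label{lem:middle}
If one of $\s{bc},\s{fg},\s{jk}$ is a dimer, five flips realize the move on
$\Delta$.
\end{lemma}

\begin{proof}
By symmetry, consider $\s{bc}$. The flips
\[
(\s{12cb}),\quad(\s{2c34}),\quad(\s{2456}),\quad(\s{261b}),\quad(\s{2bc3})
\]
take $\{\s{12},\s{34},\s{56},\s{bc}\}$ to $\{\s{23},\s{45},\s{61},\s{bc}\}$.
\end{proof}

Other dimers allow us to slide the problem to the triangle $\Delta'=\Delta-(1,0)$,
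whose sites are $\s z,\s1,\s2,\s6,\s j,\s k$.

\begin{lemma}
\label{lem:slide}
Suppose that $\s{gh},\s{ij},\s{kz}$ are dimers. Then eight flips reduce the move on
$\Delta$ to a move on $\Delta'$. If $\s{ab}$ or $\s{ef}$ is also a dimer, the move
on $\Delta$ is realizable by a bounded number of flips.
\end{lemma}

\begin{proof}
From the state $\{\s{12},\s{34},\s{56}\}$, the flips $(\s{56ji}),(\s{i5gh})$ lead to
\[
\{\s{12},\s{6j},\s{kz}\}\cup\{\s{34},\s{5g},\s{hi}\}.
\]
From the state $\{\s{23},\s{45},\s{61}\}$, the flips
\[
(\s{45hg}),\quad(\s{5hij}),\quad(\s{61zk}),\quad(\s{k65j}),\quad(\s{65g4}),\quad
(\s{4623})
\]
lead to $\{\s{26},\s{jk},\s{z1}\}\cup\{\s{34},\s{5g},\s{hi}\}$. The two results
differ by the move on $\Delta'$.

The middle edges of the bottom and right sides of $\Delta'$ are $\s{ab}$ and
$\s{45}$. If $\s{ab}$ is a dimer, Lemma \ref{lem:middle} applies to $\Delta'$. If
$\s{ef}$ is a dimer, the flips $(\s{34fe}),(\s{4fg5})$ avoid $\Delta'$ and produce
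$\s{45}$, and the same lemma applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:triangle}]
A symmetry takes any side to $\s o,\s p,\s q,\s r$, with $\Delta$ lying below it.
The two middle sites of the side are then free, so Lemma \ref{lem:side} applies. Its
flips take place in the half-plane $y\le-1$, $x+y\ge3$ or $x\le-1$, according to the
side. They avoid $\Delta$ and the other two sides, so the sides can be treated one
after the other. If case (i) occurs for some side, Lemma \ref{lem:middle} finishes
the proof. Assume that it does not.

By convexity, $\s z$ and $\s a$ are both present or both missing. Call the corner
$\s1$ \emph{closed} if they are missing or matched to each other, and \emph{open}
otherwise. Do the same for the corner $\s3$, using $\s d,\s e$, and for the corner
$\s5$, using $\s h,\s i$. An end of a side is free exactly when its corner is open.

Each of the cases (ii)--(iv) has a free end, so no side lies between two closed
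corners. Thus at most one corner is closed, and after a rotation we may assume that
$\s1$ and $\s5$ are open. In cases (ii)--(iv), every free end of a side is matched
to its neighbour on that side. We therefore obtain the dimers
$\s{ab},\s{gh},\s{ij},\s{kz}$, and Lemma \ref{lem:slide} applies.
\end{proof}

\section{Parallelograms}
\label{sec:par}

\begin{prop}
\label{prop:par}
Let $mn$ be even, with $(m,n)\ne(3,4),(4,3),(4,4)$. Then every triangle move in
$P(m,n)$ is realizable by a number of flips bounded by an absolute constant.
\end{prop}

\begin{proof}
The half-turn of the parallelogram lets us assume that the triangle is
$\Delta+(x_0,y_0)$. We keep the labels of Section \ref{sec:triangle}, with
coordinates relative to the triangle. Exchanging $x$ and $y$ if necessary, there are
three cases.

\medskip\noindent
\emph{Case 1: $x_0,y_0\ge1$.} This is Proposition \ref{prop:triangle}.

\medskip\noindent
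\emph{Case 2: $x_0=y_0=0$.} We may assume $m\ge n\ge3$, and then $m\ge5$. Label the
further sites, when present, as in Figure \ref{fig:triangle}:
\begin{gather*}
\s A=(3,1),\quad \s B=(2,2),\quad \s C=(1,3),\quad \s D=(2,3),\quad \s E=(3,2),\\
\s F=(3,3),\quad \s G=(4,0),\quad \s H=(4,1),\quad \s I=(4,2),\quad \s J=(4,3).
\end{gather*}
By Lemma \ref{lem:middle}, it is enough to produce $\s{fg}$ by flips that avoid
$\Delta$.

Apply Lemma \ref{lem:side} with
$(\s o,\s p,\s q,\s r)=(\s e,\s f,\s g,\s h)$. Case (iv) is excluded because $\s e$
is free, so we may assume that $\s{ef}$ is a dimer. If $\s{AB}$ is not a dimer,
Lemma \ref{lem:wall} produces $\s{fg}$, with $\s t=\s G$ and the bottom row as the
wall. If $\s{AB}$ is a dimer, we are in case (ii), so $\s{gh}$ is a dimer and
$n\ge4$. If $n\ge5$, use Lemma \ref{lem:wall} at the other end of the side, with
$\s t=(0,4)$. It applies because $\s{BC}$ is not a dimer.

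It remains to treat $n=4$ with dimers $\s{ef},\s{gh},\s{AB}$. Then $\s{CD}$ is a
dimer too. The partner of $\s G$ is $(5,0)$ or $\s H$. If it is $(5,0)$, Lemma
\ref{lem:pair}(b) with $(\s o,\s p,\s q)=(\s B,\s A,\s G)$ produces $\s{AG}$ and
keeps $\s{ef}$, so Lemma \ref{lem:wall} applies as before. Suppose then that
$\s{GH}$ is a dimer. The partner of $\s E$ is $\s I$ or $\s F$. If it is $\s F$,
then $\s I$ and $\s J$ are matched to each other or both to the next column. In the
latter case Lemma \ref{lem:pair}(a) produces $\s{IJ}$. The flip $(\s{EFJI})$ then
produces $\s{EI}$. With $\s{EI}$ in place, perform
\[
(\s{efBA}),\quad(\s{AeGH}),\quad(\s{AHIE}),\quad(\s{fBEA}).
\]
Now $\s{gh}$ and $\s{fA}$ are dimers, and Lemma \ref{lem:pair}(b) with
$(\s o,\s p,\s q)=(\s h,\s g,\s f)$ produces $\s{fg}$.

\medskip\noindent
\emph{Case 3: $x_0\ge1$ and $y_0=0$.} The bottom side is missing. Hence $\s z$ is
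free, and so is $\s e$ if it is present. Apply Lemma \ref{lem:side} to the left and
right sides. By Lemma \ref{lem:middle}, we may assume that case (i) occurs for
neither.

Suppose that the corner $\s5$ is closed. Then $\s{kz}$ is a dimer, and $\s j$ and
$(-2,1)$ are both matched towards the left. In particular $(-2,0)$ is present. Lemma
\ref{lem:wall}, with $\s o=\s z$ and $\s t=(-2,0)$, produces $\s{jk}$, and we are
done.

Suppose that the corner $\s5$ is open. We obtain the dimers $\s{gh},\s{ij},\s{kz}$,
and also $\s{ef}$ if $\s e$ is present. If $\s e$ is present, Lemma \ref{lem:slide}
realizes the move. If not, that lemma reduces it to a move on $\Delta'$. For
$\Delta'$ the role of $\s e$ is played by $\s3$, which is present. So $\Delta'$
falls under Case 2 or under the part of Case 3 already proved.
\end{proof}

\section{Examples}
\label{sec:examples}

The parallelograms excluded from Proposition \ref{prop:par} are not flip connected.
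We use the labels of Figure \ref{fig:triangle}.

\begin{example}[The $4\times3$ parallelogram]
\label{ex:43}
The covering $\{\s{23},\s{45},\s{61},\s{ef},\s{gB},\s{AE}\}$, which appears in
\cite{HLT}, admits no flip. It is not the only covering, so $P(4,3)$ and $P(3,4)$
are not flip connected.
\end{example}

\begin{example}[The $4\times4$ parallelogram]
\label{ex:44}
The covering
\[
\{\s{12},\s{34},\s{56},\s{ef},\s{gh},\s{AB},\s{CD},\s{EF}\}
\]
admits exactly two flips, $(\s{34fe})$ and $(\s{efBA})$. After either of them, the
only available flip is the reverse one. Its flip connected component therefore has
three elements, and does not contain the covering by horizontal dimers.
\end{example}

\section{The butterfly move}
\label{sec:butterfly}

In this section we work in the plane or in a wide torus. By Proposition
\ref{prop:triangle}, triangle moves may be used freely in place of flips. The same
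cannot be true of all butterfly moves, since $\Sigma$ contains alternating
butterflies and admits no flip. This turns out to be the only exception.

\begin{prop}
\label{prop:butterfly}
If a butterfly move is blocked, then the covering before the move or the covering
after it is staggered.
\end{prop}

We now use new labels (Figure \ref{fig:butterfly}). Let $\cB$ be the butterfly with
sites
\begin{gather*}
\s1=(-1,1),\quad \s2=(0,1),\quad \s3=(1,1),\quad \s4=(1,0),\\
\s5=(2,-1),\quad \s6=(1,-1),\quad \s7=(0,-1),\quad \s8=(0,0),
\end{gather*}
and states $X=\{\s{12},\s{34},\s{56},\s{78}\}$ and
$Y=\{\s{23},\s{45},\s{67},\s{81}\}$. Notice that $X\subset\Sigma$. The reflections
of $\cB$ in its horizontal and vertical axes exchange $X$ and $Y$. Put
\begin{gather*}
\s a=(-1,0),\quad \s b=(-2,0),\quad \s c=(-2,1),\\
\s o=(-2,2),\quad \s p=(-1,2),\quad \s q=(0,2),\quad \s r=(1,2).
\end{gather*}

\begin{figure}[ht]
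\centering
\begin{tikzpicture}[lat]
\mesh{-2.1cm,-1.1cm}{2.1cm,1.8cm}
\draw[thick] (-1,1)--(1,1)--(1,0)--(2,-1)--(0,-1)--(0,0)--cycle;
\foreach \a/\b/\l in {-1/1/1,0/1/2,1/1/3,1/0/4,2/-1/5,1/-1/6,0/-1/7,0/0/8,
 -1/0/a,-2/0/b,-2/1/c,-2/2/o,-1/2/p,0/2/q,1/2/r}
  \node[site] at (\a,\b) {$\s{\l}$};
\end{tikzpicture}\qquad\qquad
\begin{tikzpicture}[lat]
\mesh{-2.1cm,-1.1cm}{2.1cm,1.8cm}
\clip (-2.1cm,-1.1cm) rectangle (2.1cm,1.8cm);
\foreach \k in {-5,...,5} \foreach \l in {-2,...,2}
 \draw[dimer] (\k+2*\l-1,\k-2*\l+1)--(\k+2*\l,\k-2*\l+1)
              (\k+2*\l,\k-2*\l-1)--(\k+2*\l,\k-2*\l);
\end{tikzpicture}
\caption{The butterfly $\cB$, and the staggered covering $\Sigma$ in the same
window.}
\label{fig:butterfly}
\end{figure}

We first show that a blocked butterfly forces the dimers next to it.

\begin{lemma}
\label{lem:forced}
If the move on $\cB$ is blocked, then $\s{ab}$ is a dimer, and the row
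$\s o,\s p,\s q,\s r$ is in case (iii) or (iv) of Lemma \ref{lem:side}.
\end{lemma}

\begin{proof}
If $\s{ab}$ is not a dimer, the partner of $\s a$ is $\s c$ or $(-1,-1)$. Reflecting
in the horizontal axis, we may assume that it is $\s c$. The moves
\[
(\s{81ca}),\quad(\s{a867}),\quad(\s{8654}),\quad(\s{8432}),\quad(\s{c1287a})
\]
take $Y\cup\{\s{ac}\}$ to $X\cup\{\s{ac}\}$, so the butterfly move is realizable.

The sites $\s p$ and $\s q$ are free, and upper flips for their row avoid $\cB$. It
remains to exclude cases (i) and (ii). The moves
\[
(\s{23qp}),\quad(\s{p281}),\quad(\s{287654}),\quad(\s{42q3}),\quad(\s{2qp1})
\]
take $Y\cup\{\s{pq}\}$ to $X\cup\{\s{pq}\}$. The moves
\[
(\s{23rq}),\quad(\s{81opq2}),\quad(\s{287654}),\quad(\s{pqr342}),\quad(\s{1op2})
\]
take $Y\cup\{\s{op},\s{qr}\}$ to $X\cup\{\s{op},\s{qr}\}$. All the cycles of length
six above are triangles.
\end{proof}

Next we pass the obstruction to a neighbouring butterfly. Let $\cB'$ be the cycle
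$\s{ocba7821}$.

\begin{lemma}
\label{lem:pass}
In a covering containing $X\cup\{\s{ab},\s{co}\}$, the move on $\cB$ is blocked if
and only if the move on $\cB'$ is blocked.
\end{lemma}

\begin{proof}
Switching $\cB'$ gives $\{\s{cb},\s{a7},\s{82},\s{1o},\s{34},\s{56}\}$. The moves
\[
(\s{8234}),\quad(\s{4865}),\quad(\s{867a}),\quad(\s{a81ocb})
\]
take this to $Y\cup\{\s{ab},\s{co}\}$, which is the result of switching $\cB$. So
the two results are joined by flips.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:butterfly}]
Say that a covering is \emph{rigid} if it contains $X\cup\{\s{qr}\}$ and its move on
$\cB$ is blocked. We let symmetries act on coverings; on a wide torus, the image is
a covering of another wide torus.

Given a blocked butterfly move, a symmetry takes the butterfly to $\cB$. By Lemma
\ref{lem:forced}, one of $\s{op},\s{qr}$ is a dimer. Reflecting in the vertical axis
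if necessary, we may assume that $\s{qr}$ is. Then one of the two coverings related
by the move is rigid. It is enough to show that a rigid covering $M$ equals
$\Sigma$.

Since $M$ contains $\s{qr}$, Lemma \ref{lem:forced} puts it in case (iv). So $\s o$
is matched downwards, necessarily to $\s c$. Thus
\begin{equation}
\label{eq:rigid}
\text{every rigid covering contains $\s{ab}$ and $\s{co}$.}
\end{equation}
By Lemma \ref{lem:pass}, the move on $\cB'$ is blocked in $M$. The symmetry
$\varphi(x,y)=(y,x+1)$ takes $\cB'$ to $\cB$, and acts on dimers as follows:
\[
\s{oc}\mapsto\s{56},\quad \s{ba}\mapsto\s{78},\quad \s{78}\mapsto\s{12},\quad
\s{21}\mapsto\s{34},\quad \s{34}\mapsto\s{rq}.
\]
Hence \emph{$\varphi M$ is rigid}. Applying \eqref{eq:rigid} to $\varphi M$, we find
that $M$ contains $\varphi^{-1}(\s{co})$, the dimer $(0,-2)(1,-2)$. The half-turn
$\psi(x,y)=(1-x,-y)$ takes this dimer to $\s{rq}$, and preserves $\cB$ and $X$.
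Hence \emph{$\psi M$ is rigid}.

It follows that the image of $M$ under any word in $\varphi$ and $\psi$ is rigid.
The words
\[
\varphi^2,\qquad(\psi\varphi\psi)^2,\qquad(\psi\varphi)^2,\qquad(\varphi\psi)^2
\]
are the translations by $(1,1)$, $(-1,-1)$, $(2,-2)$ and $(-2,2)$. So $M$ contains
every translate of $X$ by a vector with $x-y\equiv0\pmod4$. The union of these
translates is $\Sigma$.
\end{proof}

\section{Connectivity on the torus}
\label{sec:torus}

Throughout this section, $m,n\ge20$ and $mn$ is even. Write $M\approx M'$ if the two
coverings are related by a finite sequence of switches of cycles that bound discs.

\begin{prop}
\label{prop:torus}
The torus $T(m,n,c)$ has exactly four sectors. In each of them, the coverings that
are not staggered form a single flip connected component.
\end{prop}

\begin{lemma}
\label{lem:avoid}
In the plane or in $T(m,n,c)$, suppose that $M\approx M'$ and that neither covering
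is staggered. Then $M$ and $M'$ are joined by flips.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:three}, there is a path from $M$ to $M'$ made of flips,
triangle moves and butterfly moves. By Propositions \ref{prop:triangle} and
\ref{prop:butterfly}, every step between two coverings that are not staggered is
realizable. We must remove the visits to staggered coverings.

Let $S$ be a staggered covering on the path. It admits no flip, and hence no
triangle move. Its neighbours on the path are therefore obtained by switching two
butterflies $\cB_1$ and $\cB_2$. A staggered covering is determined by its dimers at
a $4\times4$ block of sites, and a butterfly meets at most four rows and four
columns. So switching one butterfly of $S$, or two disjoint ones, never gives a
staggered covering.

The four translates $\cB_1+(4k,0)$, $1\le k\le4$, are alternating in $S$ and
disjoint from $\cB_1$, and at most two of them meet $\cB_2$. Let $\cB_3$ be one that
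does not. Starting from the neighbour in which $\cB_1$ is switched, switch $\cB_3$,
$\cB_1$, $\cB_2$ and $\cB_3$, in this order. This reaches the other neighbour
without visiting a staggered covering.
\end{proof}

To compare two coverings of the torus, we make them agree along two cuts.
\emph{Gap} $y$ is the set of edges between rows $y$ and $y+1$. A \emph{ladder} is
the union of two consecutive rows, ordered by the value of $2x+y$. Two sites of a
ladder are adjacent when these values differ by $1$ or $2$. This gives the following
observation.
\begin{quote}
$(*)$ If we delete some sites from an interval of a ladder, no two of them
consecutive, the remaining sites form a path. If their number is even, they have a
perfect matching.
\end{quote}
Two sites of the same row are never consecutive in a ladder.

\begin{lemma}
\label{lem:sector}
If $M$ and $M'$ lie in the same sector of $T(m,n,c)$, then $M\approx M'$.
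\end{lemma}

\begin{proof}
\emph{Thinning a gap.} Suppose that a covering has at least two dimers in gap $0$.
Choose two consecutive ones whose lower ends are at distance at most $m/2$. In the
ladder formed by rows $1$ and $2$, take the interval between their upper ends.
Extend it by one site at either end if a dimer of the ladder jumps over that end.
Delete the sites of row $2$ that are matched upwards. What remains consists of the
two upper ends and of whole dimers, so by $(*)$ it has a perfect matching. Do the
same in rows $-1$ and $0$ with the lower ends.

These two matchings give a new covering, with two fewer dimers in gap $0$. The
change takes place in a parallelogram embedded in the torus, so the new covering is
equivalent to the old one under $\approx$. Only rows $-1,\dots,2$ are involved, and
the dimers in gaps $\pm2$ are unchanged. Repeating, we leave at most one dimer in
gap $0$.

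\emph{Moving the last dimer.} Suppose that gap $0$ has exactly one dimer. Let $e$ be
an edge of gap $0$ such that no end of $e$ is adjacent to an end of a dimer in gap
$2$ or $-2$. In the ladder formed by rows $1$ and $2$, take the interval from the
upper end of the dimer to the upper end of $e$, going the shorter way around the
torus. Enlarge it until no dimer of the ladder joins it to its complement; this adds
at most three sites at each end. Delete the upper end of $e$ and the sites of row
$2$ that are matched upwards. No two deleted sites are consecutive, and an even
number of sites remain, so $(*)$ applies. Do the same below, going the same way
around. We obtain an equivalent covering whose only dimer in gap $0$ is $e$.

\emph{The first cut.} In both $M$ and $M'$, thin gaps $2$ and $-2$, and then gap
$0$. Since the sectors agree, gap $0$ is now empty in both coverings, or has one
dimer in each. In the second case, the at most four dimers in gaps $\pm2$ rule out
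at most eight of the $m$ edges $(x,0)(x,1)$. Move both dimers to one of the other
edges. The two coverings now agree on gap $0$.

\emph{The second cut.} Cut the torus along gap $0$, obtaining a cylinder with rows
$1,\dots,n$. Choose eight consecutive columns that contain neither end of the dimer
in gap $0$, if there is one. This is possible because $m\ge20$. Repeat the previous
step in these columns, with the roles of $x$ and $y$ exchanged. The ladders are now
finite intervals, and no dimer leaves them through their ends. The parities at the
central gap agree: that gap and a part of gap $0$ form a closed curve, and the
coverings agree on gap $0$.

The two coverings now agree on both cuts. Their superposition lies in the
parallelogram obtained by cutting the torus open, so each of its cycles bounds a
disc.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
There are at most four sectors; let us exhibit all of them. Divide the rows into
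blocks: ladders, together with one single row if $n$ is odd, in which case $m$ is
even. Between consecutive blocks, place either no dimer at all, or exactly one
dimer each time. In the second case, choose these dimers so that the two sites used
in a ladder are not consecutive, and the two sites used in the single row are
adjacent. The remaining sites of the single row can be matched horizontally. The
remaining sites of each ladder form an even cycle around the torus, which has two
perfect matchings. Switching one such cycle changes the parity across a curve that
runs once through all the rows. The choice between no dimer and one dimer changes
the parity across a gap. Thus all four sectors occur.

Each sector contains a covering that is not staggered, since we can switch a
butterfly in a staggered one. Flips preserve sectors, and Lemmas \ref{lem:sector}
and \ref{lem:avoid} complete the proof.
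\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have compared flips with the two longer moves of the triangular lattice, and
found that flips can replace them except in the staggered coverings and in very
small regions. The following theorems collect the results.

\begin{theo}[The plane and the torus]
\label{theo:torus}
Let $m,n\ge20$ with $mn$ even, and let $c\in\ZZ$.
\begin{enumerate}[label=(\roman*)]
\item Two coverings of the plane that differ in finitely many dimers, neither of
them staggered, are joined by a finite sequence of flips.
\item Two coverings of $T(m,n,c)$, neither of them staggered, are joined by flips if
and only if they lie in the same sector.
\item The coverings of $T(m,n,c)$ form exactly $4+4k$ flip connected components,
where $k$ is the number of the linear forms $x-y$, $x+2y$, $2x+y$ that vanish modulo
$4$ on both $(m,0)$ and $(c,n)$. In particular, the untwisted $L\times L$ torus with
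$L\ge20$ has sixteen components if $L\equiv0\pmod 4$, and four if
$L\equiv2\pmod 4$.
\end{enumerate}
\end{theo}

\begin{proof}
Item (i) is Lemma \ref{lem:avoid}, and (ii) is Proposition \ref{prop:torus}. For
(iii), the kernels modulo $4$ of the three forms are the translation groups of the
staggered coverings in their three orientations. So $4k$ staggered coverings descend
to the torus, and each is a component by itself.
\end{proof}

\begin{rem}
At the Rokhsar--Kivelson point, the Hamiltonian of the quantum dimer model is the
Laplacian of the flip graph. Item (iii) therefore gives its exact ground state
degeneracy on these tori. The bound $20$ was chosen for convenience, and we make no
claim about smaller tori.
\end{rem}

\begin{theo}[Parallelograms]
\label{theo:par}
Let $m,n$ be positive integers with $mn$ even.
\begin{enumerate}[label=(\roman*)]
\item The coverings of $P(m,n)$ are connected by flips if and only if $(m,n)$ is not
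one of $(3,4)$, $(4,3)$, $(4,4)$.
\item There is an absolute constant $C$ such that, outside these three cases, any
two coverings of $P(m,n)$ are joined by at most $Cmn$ flips.
\end{enumerate}
\end{theo}

\begin{proof}
The three exceptions are Examples \ref{ex:43} and \ref{ex:44}. For the other cases
we use a theorem of Hartarsky, Lichev and Toninelli \cite{HLT}: if $mn$ is even, any
two coverings of $P(m,n)$ are joined by at most $2mn$ switches of alternating cycles
of length four or six.

An alternating cycle encloses an even number of sites. By Pick's formula, a cycle of
length six that encloses $I$ sites bounds $2I+4$ faces, and the isoperimetric
inequality allows at most six faces. So $I=0$, and the four faces form a star or a
path under adjacency. In the first case the cycle is a triangle. In the second case
the middle chord divides it into two lozenges, and its switch consists of two flips.
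Proposition \ref{prop:par} now gives both statements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HLT}
I.~Hartarsky, L.~Lichev and F.~Toninelli.
Local dimer dynamics in higher dimensions.
arXiv:2304.10930, 2023.

\bibitem{Kas}
P.~W. Kasteleyn.
The statistics of dimers on a lattice.
\emph{Physica}, 27:1209--1225, 1961.

\bibitem{KR}
C.~Kenyon and E.~R\'emila.
Perfect matchings in the triangular lattice.
\emph{Discrete Math.}, 152:191--210, 1996.

\bibitem{MS}
P.~H. Milet and N.~C. Saldanha.
Flip invariance for domino tilings of three-dimensional regions with two floors.
arXiv:1404.6509, 2014.

\bibitem{MoS}
R.~Moessner and S.~L. Sondhi.
Resonating valence bond phase in the triangular lattice quantum dimer model.
\emph{Phys. Rev. Lett.}, 86:1881--1884, 2001.

\bibitem{RZ}
H.~S. R{\o}ising and Z.~Zhang.
Ergodic Archimedean dimers.
\emph{SciPost Phys. Core}, 6:054, 2023.

\bibitem{RK}
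D.~S. Rokhsar and S.~A. Kivelson.
Superconductivity and the quantum hard-core dimer gas.
\emph{Phys. Rev. Lett.}, 61:2376--2379, 1988.

\bibitem{STCR}
N.~C. Saldanha, C.~Tomei, M.~A. Casarin and D.~Romualdo.
Spaces of domino tilings.
\emph{Discrete Comput. Geom.}, 14:207--233, 1995.

\bibitem{Thu}
W.~P. Thurston.
Conway's tiling groups.
\emph{Amer. Math. Monthly}, 97:757--773, 1990.

\bibitem{Tut}
W.~T. Tutte.
The factorization of linear graphs.
\emph{J. London Math. Soc.}, 22:107--111, 1947.

\bibitem{Xu}
Y.~Xu.
Spectral gap, stability, and $\ZZ_2$ topological order for isotropic and
anisotropic triangular-lattice quantum dimer models.
arXiv:2612.02204, 2026.

\end{thebibliography}

\end{document}
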